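\documentclass[11pt]{article}
\usepackage[toc,page]{appendix}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=17cm,textheight=24cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Span}{\operatorname{span}}

\newtheorem{pro}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Orthogonal Laurent polynomials with arbitrary frequencies\\
and the shortest Christoffel--Darboux formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-term Christoffel--Darboux formula of \'Alvarez-Fern\'andez and Ma\~nas for consecutive powers on the unit circle is extended to every finite set of frequencies $E\subset\Z^D$ and to $d\times d$ matrix measures, and its optimal length is determined. If $b$ is the least number of arithmetic progressions with a common difference that partition $E$, the kernel has a formula with $\min\{|E|,2b\}$ terms. It is proved that no Laurent polynomial denominator gives a shorter formula for all measures when $d\geq 2b-5$. For large $d$ this remains true for almost every measure even if the denominator is chosen after the measure. For scalar measures the same length is shown to be optimal when $b\leq3$, for polynomials of bounded total degree, and against each fixed denominator once $b$ is large. A lower bound of order $b^{3/4}$ is obtained for all sets. Finally, arithmetic progressions are shown to be the only sets for which a typical scalar measure has a two-term formula with any denominator at all.
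\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

A Christoffel--Darboux (CD) formula replaces the long sum that defines a reproducing kernel by a short sum divided by a denominator. This paper asks how short that sum can be when the kernel projects onto Laurent polynomials with prescribed frequencies.

We begin with the notation. The unit torus is $\T^D\subset(\C^*)^D$, monomials are written $x^e=x_1^{e_1}\cdots x_D^{e_D}$, and products and quotients of points are taken by coordinates. By a measure we mean a $d\times d$ matrix $\mu$ of complex Borel measures on $\T^D$, with moments $c_k:=\int z^k\d\mu(z)$. The classical setting is $D=d=1$. Throughout, $E\subset\Z^D$ is finite and nonempty, and
\begin{align*}
n&:=|E|,& b_v&:=\#\{e\in E: e+v\notin E\},& b&:=\min_{v\neq0}b_v,& m(E)&:=\min\{n,2b\}.
\end{align*}
Thus $b_v=b_{-v}$ counts the maximal arithmetic progressions of difference $v$ in $E$. Let $K_E(x,y)$ be the CD kernel of $\mu$ for the frequencies $E$ (Definition \ref{def.kernel}). A \emph{CD formula with $m$ terms} is an identity
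\begin{align}\label{general}
Q(x,y)K_E(x,y)=\sum_{i=1}^m B_i(y)A_i(x),
\end{align}
where the \emph{denominator} $Q$ is a nonzero scalar Laurent polynomial and $A_i,B_i$ are $d\times d$ matrix Laurent polynomials.

For the Cantero--Moral--Vel\'azquez (CMV) ordering \cite{CMV}, a two-term formula was given by Cruz-Barroso and Gonz\'alez-Vera \cite{CG}. \'Alvarez-Fern\'andez and Ma\~nas \cite{AM} introduced the extended CMV orderings and obtained a two-term formula for quasi-definite scalar measures when $E$ is any interval of integers containing $0$. That theorem is our starting point. Later formulae cover matrix measures with the CMV ordering \cite{ArM1}, the octahedra $\sum_i|e_i|\leq k$ on the torus \cite{ArM2}, and multiple orthogonality \cite{HM,KV}, which we do not treat. For rectangles in $\Z^2$ see Geronimo and Woerdeman \cite{GW}, and for a calculus of shifted reproducing kernels see Knese \cite{Kn}. In matrix language these identities say that the inverse of a Toeplitz-like matrix has small displacement rank \cite{FMKL,LS}.

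Those results are upper bounds, obtained with a particular denominator. A lower bound has to exclude denominators of every degree. Bounds of this kind are known for powers of a polynomial of bidegree $(1,1)$, through Huang's lemma and its extensions \cite{DL,AL}, and multiples with two separated terms are studied in \cite{BKP,Bu}. We know of no such bound for the kernels $K_E$.

We first give a formula with $m(E)$ terms for every $E$, assuming only that the kernel exists (Theorem \ref{th.CD}). This is a short displacement computation on the model of \cite{AM}. Our main contribution is the converse:
\begin{enumerate}
\item If $d\geq2b-5$, no denominator gives fewer than $m(E)$ terms for all measures. For every $d$, including $d=1$, the same holds for denominators that are sums of at most $\frac12(7+\sqrt{8db+1})$ products $f(x)g(y)$ (Theorem \ref{th.main}).
\item If $d$ is large in terms of $E$, almost every measure has no formula with fewer than $m(E)$ terms, even with a denominator adapted to that measure (Theorem \ref{th.adapted}).
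\item For $d=1$, the length $m(E)$ is optimal for polynomials of bounded total degree, and for every $E$ a fixed denominator needs at least $(b^3/2)^{1/4}$ terms (Theorem \ref{th.scalar}).
\item For $d=1$, almost every measure has no two-term formula with any denominator, unless $E$ is an arithmetic progression (Theorem \ref{th.two}). Up to monomial substitutions and factors, the spaces of \cite{AM} are therefore the only ones with such a formula.
\end{enumerate}
The exact minimum is left open when $d<2b-5$, the set $E$ is arbitrary and the denominator has large rank. In particular, we do not prove that $m(E)$ is optimal for scalar measures and every $E$.

The lower bounds come from an interpolation problem for vector Laurent polynomials. We control it with a stationarity argument adapted from Nenashev's work on Fr\"oberg's conjecture \cite{Ne}. The same idea is used for secant varieties by Blomenhofer and Casarotti \cite{BC}, and earlier by \AA dlandsvik.

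The paper is organized as follows. In \S\ref{formula} we define the kernel and the associated Laurent polynomials and derive the CD formula. In \S\ref{interp} we bound the number of terms by the rank of an interpolation problem and estimate that rank. The optimality theorems are in \S\ref{short}. Some routine proofs are collected in Appendix \ref{proofs}.

\section{Arbitrary orderings and the Christoffel--Darboux formula}\label{formula}

\subsection{The Christoffel--Darboux kernel}

\begin{definition}\label{def.kernel}
Let $\chi_E(x)$ be the block column $(x^e\I_d)_{e\in E}$ and let $g_E:=(c_{e-f})_{e,f\in E}$ be the moment matrix. If $\det g_E\neq0$, the CD kernel is
\begin{align*}
K_E(x,y):=\chi_E(y^{-1})^\top g_E^{-1}\chi_E(x).
\end{align*}
\end{definition}

Since $g_E=\int\chi_E(y)\d\mu(y)\chi_E(y^{-1})^\top$, we have $\int f(y)\d\mu(y)K_E(x,y)=f(x)$ whenever $f$ has its frequencies in $E$.

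To see the link with biorthogonal Laurent polynomials, order $\Z^D$ in any way that lists $E$ first, and suppose that the semi-infinite moment matrix has a block Gauss--Borel factorization $S_1^{-1}S_2$. Let $\varphi_1^{(k)}$ and $\varphi_2^{(k)}$ be the blocks of $S_1\chi$ and $(S_2^{-1})^\dagger\chi$. Truncating the factorization gives
\begin{align*}
\sum_{k=0}^{n-1}\varphi_2^{(k)}(z)^\dagger\varphi_1^{(k)}(z')=K_E(z',\bar z^{-1}).
\end{align*}
Our variables are thus related to those of \cite{AM} by $x=z'$ and $y=\bar z^{-1}$. The factorization is not assumed in what follows.

\subsection{Associated Laurent polynomials and the formula}

\begin{definition}
For $e\in E$ and $a\in\Z^D$ the associated Laurent polynomials are
\begin{align*}
\varphi^e(x)&:=\sum_{f\in E}(g_E^{-1})_{e,f}x^f,& \varphi_a(x)&:=x^a\I_d-\sum_{f\in E}c_{a-f}\varphi^f(x),\\
\psi^e(y)&:=\sum_{f\in E}y^{-f}(g_E^{-1})_{f,e},& \psi_a(y)&:=y^{-a}\I_d-\sum_{f\in E}\psi^f(y)c_{f-a}.
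\end{align*}
\end{definition}

Observe that $\varphi_a=\psi_a=0$ for $a\in E$, and that
\begin{align}\label{trivial}
K_E(x,y)=\sum_{e\in E}\psi^e(y)x^e=\sum_{f\in E}y^{-f}\varphi^f(x).
\end{align}

\begin{theorem}\label{th.CD}
If $\det g_E\neq0$, then for every $v\neq0$
\begin{align}\label{CD}
(y^v-x^v)K_E(x,y)=\sum_{\substack{e\in E\\ e-v\notin E}}\psi_{e-v}(y)\varphi^e(x)-\sum_{\substack{e\in E\\ e+v\notin E}}\psi^e(y)\varphi_{e+v}(x).
\end{align}
Hence there is a CD formula with $m(E)$ terms whose denominator depends only on $E$.
\end{theorem}

\begin{proof}
From \eqref{trivial} and the definitions of $\varphi_{e+v}$ and $\psi_{f-v}$ we get
\begin{align*}
x^vK_E&=\sum_{e\in E}\psi^e\varphi_{e+v}+\sum_{e,f\in E}\psi^ec_{e-f+v}\varphi^f,&
y^vK_E&=\sum_{f\in E}\psi_{f-v}\varphi^f+\sum_{e,f\in E}\psi^ec_{e-f+v}\varphi^f.
\end{align*}
Subtraction gives \eqref{CD}, which has $2b_v$ terms. Formula \eqref{trivial} has $n$ terms and denominator $1$.
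\end{proof}

For $D=d=v=1$ and $E$ an interval, each sum in \eqref{CD} has one term, and we recover the formula of \cite{AM} for the extended CMV ordering.

\section{Denominators and interpolation}\label{interp}

\subsection{The number of terms as a rank}

The \emph{rank} of a matrix Laurent polynomial $P=\sum y^fP_{f,e}x^e$ is the rank of the finite block matrix $(P_{f,e})$. A formula \eqref{general} exists if and only if $\rank(QK_E)\leq dm$. We shall often use that the rank cannot increase in a limit. The word \emph{generic} refers to a nonempty Zariski open set.

\begin{definition}
Let $\mathcal T_d$ be the linear space of block matrices $(c_{e-f})_{e,f\in E}$ with arbitrary $c_k\in\C^{d\times d}$. Let $\K_d$ be the Zariski closure of the set of kernels of the invertible elements of $\mathcal T_d$. For a denominator $Q$ put
\begin{align*}
R_d(Q):=\max_{K\in\K_d}\rank(QK).
\end{align*}
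A statement holds for \emph{almost every measure} if it holds for Lebesgue almost every Hermitian $g_E\in\mathcal T_d$.
\end{definition}

The variety $\K_d$ is an irreducible cone, and $K\oplus K'\in\K_{d+d'}$ whenever $K\in\K_d$ and $K'\in\K_{d'}$. Every Hermitian element of $\mathcal T_d$ close to the identity is the moment matrix of a positive definite weight, namely $\sum_{k\in E-E}c_kz^{-k}$ times the normalized Haar measure. A statement that holds for almost every measure therefore holds for some smooth positive definite weights.

\begin{pro}\label{pro.generic}
\begin{enumerate}
\item For each $Q$, almost every measure satisfies $\rank(QK_E)=R_d(Q)$.
\item If some $K\in\K_d$ satisfies $\rank(QK)>R$ for all $Q\neq0$, then so does the kernel of almost every measure.
\end{enumerate}
\end{pro}
\begin{proof}
See Appendix \ref{proofs}.
\end{proof}

Consequently, $Q$ gives an $m$-term formula for all positive definite weights if and only if $R_d(Q)\leq dm$. Denominators can be normalized as follows.

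\begin{pro}\label{pro.hom}
For each $Q\neq0$ there is a nonzero Laurent polynomial $q(t)$, with at most $\rank Q$ monomials, such that $R_d(q(x/y))\leq R_d(Q)$. Moreover, for every Laurent polynomial $p(t)$ the product $qp$ has at most $\rank\big(Q(x,y)p(x/y)\big)$ monomials.
\end{pro}
\begin{proof}
See Appendix \ref{proofs}.
\end{proof}

We write $q(t)=\sum_{j\in J}q_jt^j$, with all $q_j\neq0$, and put $s:=|J|$ and $q(1):=\sum_jq_j$. The vector $(q_j)\in\C^J$ is also denoted by $q$, and $R_d(q)$ stands for $R_d(q(x/y))$.

\subsection{Discrete moment matrices}

Let $U$ be the space of $1\times d$ row Laurent polynomials with frequencies in $E$, of dimension $N:=nd$. A \emph{node} is a point $p=(t,\xi)$ of $X:=(\C^*)^D\times\C^d$, and we write $f(p):=f(t)\xi$. For $d=1$ we take $\xi=1$ and identify $p$ with $t$.

Nodes $p_1,\dots,p_N$ are \emph{poised} if there are $\ell_i\in U$ with $\ell_i(p_k)=\delta_{i,k}$. Generic nodes are poised, because the coordinates of $\chi_E(t)\xi$ are linearly independent functions on $X$. We denote by $\ell_i'$ the corresponding polynomials for the inverted nodes $(t_i^{-1},\xi_i)$.

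Suppose that both systems are poised, and take $c_k=\sum_iu_i^{-1}t_i^k\xi_i\xi_i^\top$. Then $g_E=V\diag(u_i^{-1})V'^\top$, where $V$ and $V'$ have columns $\chi_E(t_i)\xi_i$ and $\chi_E(t_i^{-1})\xi_i$. The rows of $V^{-1}\chi_E(x)$ are the $\ell_i(x)$, so the kernel is
\begin{align}\label{discrete}
K(x,y)=\sum_{i=1}^Nu_i\,\ell_i'(y^{-1})^\top\ell_i(x).
\end{align}
As $\K_d$ is closed, it contains \eqref{discrete} also when some $u_i$ vanish.

\begin{definition}
Let $r(q)$ be the maximum, over poised nodes, of
\begin{align*}
\dim\Span\{q(x/t_i)\ell_i(x):1\leq i\leq N\}.
\end{align*}
\end{definition}
This maximum is attained at generic nodes.

\begin{pro}\label{pro.reduce}
We always have $R_d(q)\geq ds$. If $q(1)\neq0$ then $R_d(q)\geq dn$. If $q(1)=0$ then $R_d(q)\geq2r(q)$.
\end{pro}

\begin{proof}
By \eqref{discrete} with $d=1$ and a single nonzero $u_i$, the variety $\K_d$ contains a nonzero kernel $f(x)g(y)\I_d$. Its product with $q(x/y)$ has rank $ds$.

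Now take generic nodes and all $u_i=1$ in \eqref{discrete}, and let $P=q(x/y)K$. Then
\begin{align*}
\xi_i^\top P(x,t_i)&=q(x/t_i)\ell_i(x),&
P(t_k,y)\xi_k&=q(t_k/y)\ell_k'(y^{-1})^\top,&
\xi_i^\top P(t_k,t_i)\xi_k&=q(1)\delta_{i,k}.
\end{align*}
If $q(1)\neq0$, the last identity gives $\rank P\geq N$.

Let $q(1)=0$. The polynomials in the first identity span a space of dimension $r(q)$. So do those in the second, which are the same expressions in the variable $y^{-1}$ for the inverted nodes. Regard $P$ as a bilinear form on linear functionals in $y$ and in $x$, and choose bases that begin with bases of the spans of the evaluations at the nodes. Its matrix has the form $\left(\begin{smallmatrix}0&M_1\\ M_2&*\end{smallmatrix}\right)$ with $\rank M_1=\rank M_2=r(q)$. Such a matrix has rank at least $2r(q)$.
\end{proof}

\subsection{Laurent polynomials with values in a subspace}

In this subsection and the next, $J\subset\Z^D$ is any finite set with $s\geq2$ elements, and $H:=\{u\in\C^J:\sum_ju_j=0\}$. For $e\in\Z^D$ put $J_e:=\{j\in J:e\in E+j\}$, and regard $\C^{J_e}$ as a coordinate subspace of $\C^J$.

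\begin{definition}
For a subspace $L\subset\C^J$ let
\begin{align*}
\cN(L)&:=\{G=(G_j)_{j\in J}: G_j\in x^jU,\ G(p)\in L\text{ for all }p\in X\},\\
\delta(L)&:=n\dim L-\sum_{e\in\Z^D}\dim(L\cap\C^{J_e}).
\end{align*}
\end{definition}

The conditions on $G$ say that the coefficient of $t^e\xi_a$ in $G(t,\xi)$ lies in $L\cap\C^{J_e}$, for every $e$ and every coordinate $\xi_a$ of $\xi$. Therefore
\begin{align}\label{dimN}
\dim\cN(L)=N\dim L-d\,\delta(L).
\end{align}

\begin{lemma}\label{lem.delta}
\begin{enumerate}
\item If $0\neq L\subset H$, then $\delta(L)\geq b$.
\item Let $q\in H$ have no zero coordinate. If $L,L'\subset H$ both contain $q$ and have different dimensions, then $\delta(L)+\delta(L')\geq3b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $E_j:=E+j$, so that $|E_i\setminus E_j|=b_{i-j}\geq b$ for $i\neq j$. Choose $I\subset J$ such that the projection $L\to\C^I$ is bijective. Then $L$ is the graph of a matrix $A$ with columns indexed by $I$ and rows by $J\setminus I$. Let $A_e$ be its submatrix with columns $I\cap J_e$ and rows $(J\setminus I)\setminus J_e$. We have $L\cap\C^{J_e}\cong\ker A_e$ and $\sum_e|I\cap J_e|=n|I|$, whence
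\begin{align*}
\delta(L)=\sum_e\rank A_e.
\end{align*}
The entry $A_{j,i}$ belongs to $A_e$ exactly when $e\in E_i\setminus E_j$. As $L\subset H$, no column of $A$ is zero. This proves the first statement.

Next we show that $\delta(L)\geq2b$ if $q\in L\subset H$ and $2\leq\dim L\leq s-2$. Here $A$ has at least two rows and two columns, and no zero row because $q\in L$.
\begin{itemize}
\item If $\rank A=1$, all entries of $A$ are nonzero. Take two columns $i,i'$ and two rows $j,j'$. Then $A_e\neq0$ for every $e\in(E_i\cup E_{i'})\setminus(E_j\cap E_{j'})$, and there are at least $(n+b)-(n-b)=2b$ such $e$.
\item If $\rank A\geq2$, take a nonsingular $2\times2$ submatrix, labelled so that $A_{j,i}A_{j',i'}\neq0$. If $A_e$ contains one of these two entries, its rank is at least $1$. If it contains both, it contains the submatrix and its rank is at least $2$. Thus $\delta(L)\geq|E_i\setminus E_j|+|E_{i'}\setminus E_{j'}|\geq2b$.
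\end{itemize}
This gives the second statement unless $\{L,L'\}=\{H,\C q\}$, in which case $s\geq3$. Directly from the definition, $\delta(H)=|\bigcup_jE_j|-n$ and $\delta(\C q)=n-|\bigcap_jE_j|$. For three distinct indices $i,j,k$, the sum is at least
\begin{align*}
|E_i\cup E_j\cup E_k|-|E_i\cap E_j\cap E_k|=|E_i\setminus E_j|+|E_j\setminus E_k|+|E_k\setminus E_i|\geq3b.
\end{align*}
\end{proof}

\subsection{Stationarity}

Fix a subspace $\Theta\subset H$, which will be either $\C q$ or $0$. Put
\begin{align*}
Y(p_1,\dots,p_k)&:=\{G\in\cN(H):G(p_i)\in\Theta,\ 1\leq i\leq k\},\\
\cL_k(p_1,\dots,p_k;p)&:=\Theta+\{G(p):G\in Y(p_1,\dots,p_k)\}.
\end{align*}
Let $y_k$ be the generic dimension of $Y(p_1,\dots,p_k)$ and let $\rho_k:=y_k-y_{k+1}$. Then $\rho_k$ is the generic dimension of $\cL_k/\Theta$. Since $\cL_{k+1}\subset\cL_k\subset H$,
\begin{align*}
\dim(H/\Theta)\geq\rho_0\geq\rho_1\geq\dots\geq0.
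\end{align*}

\begin{definition}
An index $k\geq0$ is \emph{stable} if there is a subspace $L_k$, with $\Theta\subset L_k\subset H$, such that
\begin{align}\label{stable}
\dim(L_k/\Theta)&=\rho_k,& y_k&=\dim\cN(L_k)-k\rho_k.
\end{align}
\end{definition}

The exchange of generic points in the next proof is the idea taken from \cite{Ne}.

\begin{lemma}\label{lem.stable}
The index $0$ is stable. If $\rho_k=\rho_{k+1}$, then $k$ and $k+1$ are stable.
\end{lemma}

\begin{proof}
Each $\cL_k$ is a rational map from $X^{k+1}$ to a Grassmannian, symmetric in $p_1,\dots,p_k$. If $\rho_k=\rho_{k+1}$, the inclusion $\cL_{k+1}\subset\cL_k$ is generically an equality. Then $\cL_{k+1}$ does not depend on $p_{k+1}$ and, by symmetry, depends on none of the $p_i$. So $\cL_k$ depends only on $p$. For $k=0$ this is true without any assumption.

The group $(\C^*)^D\times\operatorname{GL}_d$ acts on $X$ by $(t,\xi)\mapsto(\lambda t,M\xi)$, with a dense orbit. Composition with this action preserves $\cN(H)$. Hence $\cL_k$ is unchanged when the same group element is applied to all its arguments. It follows that $\cL_k$ is a constant subspace $L$, and $Y(p_1,\dots,p_k)\subset\cN(L)$ for generic nodes.

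For $0\leq i\leq k$ the space $Y(p_1,\dots,p_i)\cap\cN(L)$ contains $Y(p_1,\dots,p_k)$, so evaluation at a generic node maps it onto $L/\Theta$. Starting from $\cN(L)$, each of the first $k+1$ nodes therefore lowers the dimension by exactly $\rho_k$. Thus $y_i=\dim\cN(L)-i\rho_k$ for $i=k$ and $i=k+1$.
\end{proof}

\begin{pro}\label{pro.r}
If $q(1)=0$ and $(s-3)(s-4)\leq2db$, then $r(q)\geq db$.
\end{pro}

\begin{proof}
Let $J$ be the support of $q$, take $\Theta=\C q$ and write $r=r(q)$. For poised nodes and $a\in\C^N$, the only $G\in\cN(\C^J)$ with $G(p_i)=a_iq$ for all $i$ is
\begin{align*}
G_j(x)=q_j\sum_{i=1}^Na_i(x/t_i)^j\ell_i(x).
\end{align*}
It belongs to $\cN(H)$ if and only if $\sum_ia_iq(x/t_i)\ell_i(x)=0$. Hence $y_N=N-r$.

By \eqref{dimN} and \eqref{stable}, a stable index $i$ satisfies $y_i=N-d\,\delta(L_i)+(N-i)\rho_i$. Let $k$ be the largest stable index less than $N$, and $k'$ the least stable index with $k'\geq N$. Both exist by Lemma \ref{lem.stable}, because $\rho_i$ is eventually constant. Computing $y_N$ from $y_k$ and from $y_{k'}$ gives
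\begin{align}\label{two.sides}
r&=d\,\delta(L_k)-A=d\,\delta(L_{k'})-B,&
A&:=\sum_{i=k}^{N-1}(\rho_k-\rho_i),& B&:=\sum_{i=N}^{k'-1}(\rho_i-\rho_{k'}).
\end{align}

Suppose that $r\leq db-1$. By Lemma \ref{lem.delta}, $A,B\geq1$, so $k<N-1$ and $k'>N$. No index strictly between $k$ and $k'$ is stable, and Lemma \ref{lem.stable} gives
\begin{align*}
s-2\geq\rho_k>\rho_{k+1}>\dots>\rho_{k'}\geq0.
\end{align*}
Put $\alpha:=\rho_k-\rho_{N-1}$ and $\beta:=\rho_N-\rho_{k'}$. Then $\alpha,\beta\geq1$ and $\alpha+\beta\leq s-3$. The summands of $A$ are distinct integers in $[0,\alpha]$ and those of $B$ are distinct integers in $[1,\beta]$. Therefore
\begin{align*}
A+B\leq\binom{\alpha+1}2+\binom{\beta+1}2=\binom{\alpha+\beta}2+1-(\alpha-1)(\beta-1)\leq\binom{s-3}2+1\leq db+1.
\end{align*}
On the other hand, $L_k$ and $L_{k'}$ have different dimensions. By Lemma \ref{lem.delta} and \eqref{two.sides}, $A+B\geq3db-2r\geq db+2$. This is a contradiction.
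\end{proof}

\section{The shortest Christoffel--Darboux formula}\label{short}

\subsection{Denominators independent of the measure}

\begin{theorem}\label{th.main}
Let $Q$ be a nonzero Laurent polynomial, and suppose that
\begin{align*}
d\geq2b-5\qquad\text{or}\qquad\rank Q\leq\tfrac12\big(7+\sqrt{8db+1}\big).
\end{align*}
Then $R_d(Q)\geq d\,m(E)$. Thus, for almost every measure, a CD formula with denominator $Q$ has at least $m(E)$ terms. In particular,
\begin{align*}
\min_{Q\neq0}R_d(Q)=d\min\{n,2b\}\qquad\text{for all }d\geq2b-5.
\end{align*}
\end{theorem}

\begin{proof}
By Proposition \ref{pro.hom} it is enough to bound $R_d(q)$, where $s\leq\rank Q$. If $q(1)\neq0$ or $s\geq2b$, the bound follows from Proposition \ref{pro.reduce}. So let $q(1)=0$ and $2\leq s\leq2b-1$.

We claim that $(s-3)(s-4)\leq2db$. This is clear for $s\leq4$. For $s\geq5$, the first hypothesis gives $s-3\leq2b$ and $s-4\leq d$, while the second gives $(2s-7)^2\leq8db+1$, which is the claim itself. Propositions \ref{pro.reduce} and \ref{pro.r} now give $R_d(q)\geq2r(q)\geq2db$. The remaining assertions follow from Proposition \ref{pro.generic} and Theorem \ref{th.CD}.
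\end{proof}

\begin{cor}
Let $d=1$.
\begin{enumerate}
\item If $b\leq3$, for instance if $E\subset\Z$ is a union of at most three intervals, no denominator gives fewer than $m(E)$ terms for all positive weights.
\item For each $Q$, the same is true of $Q$ for every set $E$ with $2b\geq(\rank Q)^2$.
\end{enumerate}
\end{cor}

\paragraph{Example.} A line meets the octahedron $\sum_i|e_i|\leq k$ of \cite{ArM2} in at most $2k+1$ lattice points, so $b\geq n/(2k+1)$. For $D\geq2$ this tends to infinity with $k$. Hence a denominator used for all the truncations needs at least $m(E)$ terms for every large $k$, already for scalar measures.

\subsection{Denominators depending on the measure}

\begin{theorem}\label{th.adapted}
There is an integer $d_0=d_0(E)$ with the following property. For $d\geq d_0$ and almost every $d\times d$ measure, the least number of terms in a CD formula for that measure, over all denominators, is exactly $m(E)$.
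\end{theorem}

\begin{proof}
Put $m:=m(E)$, $d_1:=2b$ and $R:=d_1m$. Let $\mathcal F$ be the space of restrictions to $\K_{d_1}$ of the forms of degree $R$ in the coefficients of a kernel, and let $h:=\dim\mathcal F$. By Theorem \ref{th.main}, for each $Q\neq0$ some $R\times R$ minor of the coefficient matrix of $QK$ is a nonzero element of $\mathcal F$. Note that $\mathcal F$ does not depend on $Q$.

Set $d_0:=hd_1m$, let $d\geq d_0$ and put $M:=\lfloor d/d_1\rfloor$. For each choice of $h$ among $M$ points of $\K_{d_1}$, the determinant of the values of a basis of $\mathcal F$ is a nonzero regular function on the irreducible variety $\K_{d_1}^M$. We can therefore choose $K_1,\dots,K_M$ so that no nonzero element of $\mathcal F$ vanishes at $h$ of them.

Let $K:=K_1\oplus\dots\oplus K_M\oplus0\in\K_d$. For every $Q\neq0$, at least $M-h+1$ of the blocks $QK_i$ have rank at least $R$. Hence
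\begin{align*}
\rank(QK)\geq(M-h+1)d_1m>(d-hd_1)m\geq d(m-1).
\end{align*}
By Proposition \ref{pro.generic}, almost every measure has no formula with fewer than $m$ terms. Theorem \ref{th.CD} provides one with $m$ terms.
\end{proof}

\subsection{Scalar measures}

From now on $d=1$ and the nodes are points of $(\C^*)^D$. The next result places no restriction on the rank of the denominator.

\begin{theorem}\label{th.scalar}
\begin{enumerate}
\item If $E=\{e\in\Z_{\geq0}^D:e_1+\dots+e_D\leq k\}$, then
\begin{align*}
\min_{Q\neq0}R_1(Q)=m(E)=\min\Big\{\binom{k+D}D,\ 2\binom{k+D-1}{D-1}\Big\}.
\end{align*}
\item For every $E$ and every $Q\neq0$ we have $R_1(Q)\geq(b^3/2)^{1/4}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{pro.hom} we may take $Q=q(x/y)$.
\begin{enumerate}
\item Choose distinct nonzero numbers $a_0,\dots,a_k$. For $e\in E$ put
\begin{align*}
t_e&:=(a_{e_1},\dots,a_{e_D}),&\pi_e(x)&:=\prod_{i=1}^D\prod_{0\leq l<e_i}(x_i-a_l)\in U.
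\end{align*}
Then $\pi_e(t_f)\neq0$ exactly when $f_i\geq e_i$ for all $i$. By triangularity the nodes are poised, and $\pi_e$ is a nonzero multiple of $\ell_e$ when $\sum_ie_i=k$. For these $e$, the polynomials $q(x/t_e)\pi_e(x)$ have distinct lexicographic leading monomials $x^{e+\max J}$. Thus $r(q)\geq\binom{k+D-1}{D-1}$, and this number is $b_v$ for $v=(1,0,\dots,0)$. Proposition \ref{pro.reduce} gives $R_1(q)\geq\min\{n,2b_v\}\geq m(E)$, and Theorem \ref{th.CD} shows that $m(E)$ is attained.

\item Put $R:=R_1(q)$. As $m(E)\geq b$, we may assume $R<m(E)$. By Propositions \ref{pro.reduce} and \ref{pro.r}, we then have $q(1)=0$, $s\leq R$ and $(s-3)(s-4)>2b$. In particular $s^2>2b>R$. The integer $\kappa:=\lfloor R/s\rfloor+1$ satisfies
\begin{align*}
2\leq\kappa&\leq\min\{s,n,2R/s\},&(\kappa-1)s&\leq R<\kappa s.
\end{align*}
Let $W:=\Span\{x^j:j\in J\}$. Say that a subspace $W_0\subset W$ \emph{has a relation at} $t_1,\dots,t_k$ if multiplication is not injective on
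\begin{align*}
W_0\otimes\{f\in U:f(t_1)=\dots=f(t_k)=0\}.
\end{align*}
This is a closed condition on $(W_0,t_1,\dots,t_k)$, since it says that a linear map on $W_0\otimes U$ has a nonzero kernel.

\emph{Step 1: relations exist.} Suppose the $\kappa s$ polynomials $x^j\ell_i$, with $j\in J$ and $i\leq\kappa$, were independent for some poised nodes. They would then be independent for generic nodes and for their inverses. The kernel \eqref{discrete} with $u_i=1$ for $i\leq\kappa$ and $u_i=0$ otherwise would give $R\geq\kappa s$, which is false. So there is always an identity $\sum_{i\leq\kappa}w_i\ell_i=0$ with $w_i\in W$ not all zero. These $\ell_i$ vanish at the other $k:=n-\kappa$ nodes. Thus at $k$ generic nodes some $\kappa$-dimensional $W_0\subset W$ has a relation.

\emph{Step 2: $W_0$ can be fixed.} The Grassmannian of these subspaces has dimension $c:=\kappa(s-\kappa)$. By Step 1, the variety of tuples $(W_0,t_1,\dots,t_k)$ with a relation has dimension at least $kD$. Hence, for some $W_0$, the corresponding nodes contain an irreducible variety $Z$ of codimension at most $c$ in $((\C^*)^D)^k$. In the function field of $Z$, the point $t_i$ has transcendence degree $D$ over $t_1,\dots,t_{i-1}$ for all but at most $c$ indices $i$. So $Z$ projects dominantly onto some $k':=\max\{k-c,0\}$ of the factors. By closedness, this $W_0$ has a relation at every system of $k'$ nodes.

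The subspaces with this last property form a closed subset of the Grassmannian, invariant under the substitutions $x\mapsto\lambda x$. Take a limit along a one-parameter subgroup with distinct weights on $J$. We find that the subset contains $\Span\{x^j:j\in J_0\}$ for some $J_0\subset J$ with $|J_0|=\kappa$.

\emph{Step 3: stationarity.} Use the notation of Lemma \ref{lem.stable} for the set $J_0$ and $\Theta=0$. A relation $\sum_{j\in J_0}x^jf_j=0$ at $k'$ nodes gives the nonzero element $(x^jf_j)_j$ of $Y$. So $y_{k'}>0$, and hence $\rho_{k'}\geq1$. Let $i\leq k'$ be the largest stable index. By Lemma \ref{lem.stable} the sequence $\rho_i,\dots,\rho_{k'}$ is strictly decreasing, and $\rho_i\leq\kappa-1$. Therefore $k'-i\leq\kappa-2$ and
\begin{align*}
n-i\leq\kappa+c+\kappa-2\leq\kappa s.
\end{align*}
By \eqref{dimN} and \eqref{stable}, $0<y_i=(n-i)\rho_i-\delta(L_i)$, where $L_i\neq0$. Lemma \ref{lem.delta} now gives
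\begin{align*}
b\leq\delta(L_i)<\kappa(\kappa-1)s\leq\kappa R\leq2R^2/s.
\end{align*}
Since $s^2>2b$, we conclude that $R^4>b^2s^2/4>b^3/2$.
\end{enumerate}
\end{proof}

We finish with the converse of the theorem of \cite{AM}. Here the denominator may depend on the scalar measure.

\begin{theorem}\label{th.two}
If $E$ is an arithmetic progression, every scalar measure with $\det g_E\neq0$ has a CD formula with at most two terms. Otherwise, almost every scalar measure has no such formula with any denominator.
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{th.CD} with $b=1$. By Proposition \ref{pro.generic}, it remains to show that $E$ is a progression if every $K\in\K_1$ has $\rank(QK)\leq2$ for some $Q\neq0$. Assume this, and let $n\geq3$.

Suppose that $K\in\K_1$ is a monomial times $p(x/y)$ or $p(xy)$, where $p$ has at least two terms. The substitution $y\mapsto y^{-1}$ preserves ranks, so in both cases Proposition \ref{pro.hom} shows that
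\begin{align}\label{binomial}
p(t)\text{ divides a binomial }t^u-\gamma,\qquad u\neq0,\ \gamma\neq0.
\end{align}

The Haar measure gives $p=\sum_{e\in E}t^e$. By \eqref{binomial} its Newton polytope is a segment parallel to $u$. After a translation and a unimodular change of coordinates we may write $E=\{e_1<\dots<e_n\}\subset\Z$, with $p$ and the binomial depending on the first variable only. The nonzero roots of $p$ have equal moduli and their product is $\pm1$, so they lie on $\T$. As $p$ has real coefficients, its roots are invariant under inversion, and so $E=\sigma-E$ with $\sigma:=e_1+e_n$.

For subsets $E',F'\subset E$ of equal size put $g_{E',F'}:=(c_{e-f})_{e\in E',f\in F'}$ and
\begin{align*}
K_{E',F'}:=\chi_{F'}(y^{-1})^\top g_{E',F'}^{-1}\chi_{E'}(x).
\end{align*}
Call $(E',F')$ \emph{admissible} if $K_{E',F'}\in\K_1$ for all moments for which it is defined. The pair $(E,E)$ is admissible. The moment $c_{\max E'-\min F'}$ occurs exactly once in $g_{E',F'}$. When it tends to infinity, the Schur complement formula shows that $K_{E',F'}$ tends to the kernel of the pair with $\max E'$ and $\min F'$ deleted, provided the latter is defined. This deletion therefore preserves admissibility, and so does the deletion of $\min E'$ and $\max F'$.

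It follows that $E'=\{e_i,e_{i+1},e_{i+2}\}$ and $F'=\sigma-E'$ form an admissible pair for each $i$. Its matrix is $(c_{e+e'-\sigma})_{e,e'\in E'}$. Suppose the gaps $a:=e_{i+1}-e_i$ and $a':=e_{i+2}-e_{i+1}$ differ. Then the six sums $e+e'$ are distinct, so the matrix can be any invertible diagonal matrix. Hence $y^{-\sigma}p(xy)\in\K_1$ for
\begin{align*}
p(t)=a't^{e_i}-(a+a')t^{e_{i+1}}+at^{e_{i+2}}.
\end{align*}
This $p$ has a double root at $t=1$. A binomial has no repeated factor, which contradicts \eqref{binomial}. So all the gaps of $E$ are equal.
\end{proof}

\begin{appendices}
\section{Proofs}\label{proofs}

\paragraph{Proof of Proposition \ref{pro.generic}}
The Hermitian elements, those with $c_{-k}=c_k^\dagger$, are a real form of $\mathcal T_d$. A nonzero polynomial on $\mathcal T_d$ therefore vanishes only on a null set of them. The kernels of the invertible elements are Zariski dense in $\K_d$ and depend rationally on $g_E$. Consequently, a proper closed subset of $\K_d$ misses the kernel of almost every measure.

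The first statement follows because $\{K:\rank(QK)<R_d(Q)\}$ is closed and proper.

For the second, fix a finite set of monomials in $(x,y)$ and let $\mathbb P$ be the projective space of denominators supported on it. The set $\{(Q,K):\rank(QK)\leq R\}$ is closed in $\mathbb P\times\K_d$. Its projection to $\K_d$ is closed because $\mathbb P$ is projective, and proper by hypothesis. There are countably many finite sets of monomials, so the union of the exceptional sets is null.

\paragraph{Proof of Proposition \ref{pro.hom}}
For $\lambda\in(\C^*)^D$, replacing $c_k$ by $\lambda^{-k}c_k$ replaces $K_E(x,y)$ by $K_E(\lambda x,\lambda y)$. This substitution preserves $\K_d$ and all ranks. Hence $Q(\lambda x,\lambda y)$ has the same rank and the same $R_d$ as $Q$. It also fixes $p(x/y)$, so the rank of the product with $p(x/y)$ is unchanged as well.

Write $Q=\sum_ky^kq^{(k)}(x/y)$, a finite sum with nonzero $q^{(k)}$. Choose $\omega\in\Z^D$ so that the numbers $\omega\cdot k$ are distinct, and let $k_0$ give the least of them. With $\lambda=(\varepsilon^{\omega_1},\dots,\varepsilon^{\omega_D})$,
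\begin{align*}
\lim_{\varepsilon\to0}\varepsilon^{-\omega\cdot k_0}y^{-k_0}Q(\lambda x,\lambda y)=q^{(k_0)}(x/y).
\end{align*}
None of the three quantities can increase in this limit. The rank of a Laurent polynomial in $x/y$ is its number of monomials, so $q=q^{(k_0)}$ has the required properties.
\end{appendices}

\begin{thebibliography}{99}

\bibitem{AL} A. Al Helal and J. Lebl, \emph{Hermitian rank in ideal powers}, arXiv:2503.05976.

\bibitem{AM} C. \'Alvarez-Fern\'andez and M. Ma\~nas, \emph{Orthogonal Laurent polynomials on the unit circle, extended CMV ordering and 2D Toda type integrable hierarchies}, Adv. Math. \textbf{240} (2013) 132--193.

\bibitem{ArM1} G. Ariznabarreta and M. Ma\~nas, \emph{Matrix orthogonal Laurent polynomials on the unit circle and Toda type integrable systems}, arXiv:1312.0150.

\bibitem{ArM2} G. Ariznabarreta and M. Ma\~nas, \emph{Multivariate orthogonal Laurent polynomials and integrable systems}, arXiv:1506.08708.

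\bibitem{BC} A. Taveira Blomenhofer and A. Casarotti, \emph{Nondefectivity of invariant secant varieties}, arXiv:2312.12335.

\bibitem{Bu} M. Buchacher, \emph{Separating variables in bivariate polynomial ideals: the local case}, arXiv:2404.10377.

\bibitem{BKP} M. Buchacher, M. Kauers and G. Pogudin, \emph{Separating variables in bivariate polynomial ideals}, arXiv:2002.01541.

\bibitem{CMV} M. J. Cantero, L. Moral and L. Vel\'azquez, \emph{Five-diagonal matrices and zeros of orthogonal polynomials on the unit circle}, Linear Algebra Appl. \textbf{362} (2003) 29--56.

\bibitem{CG} R. Cruz-Barroso and P. Gonz\'alez-Vera, \emph{A Christoffel--Darboux formula and a Favard's theorem for orthogonal Laurent polynomials on the unit circle}, J. Comput. Appl. Math. \textbf{179} (2005) 157--173.

\bibitem{DL} J. P. D'Angelo and J. Lebl, \emph{Pfister's theorem fails in the Hermitian case}, arXiv:1010.3215.

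\bibitem{FMKL} B. Friedlander, M. Morf, T. Kailath and L. Ljung, \emph{New inversion formulas for matrices classified in terms of their distance from Toeplitz matrices}, Linear Algebra Appl. \textbf{27} (1979) 31--60.

\bibitem{GW} J. S. Geronimo and H. Woerdeman, \emph{Two variable orthogonal polynomials on the bi-circle and structured matrices}, arXiv:math/0612400.

\bibitem{HM} E. J. Huertas and M. Ma\~nas, \emph{Mixed multiple orthogonal Laurent polynomials on the unit circle}, arXiv:2411.10834.

\bibitem{Kn} G. Knese, \emph{Bernstein--Szeg\H{o} measures on the two dimensional torus}, arXiv:math/0702203.

\bibitem{KV} R. Kozhan and M. Vaktn\"as, \emph{Szeg\H{o} mapping and Hermite--Pad\'e polynomials for multiple orthogonality on the unit circle}, arXiv:2601.04783.

\bibitem{LS} G. Labahn and T. Shalom, \emph{Inversion of Toeplitz structured matrices using only standard equations}, Linear Algebra Appl. \textbf{207} (1994) 49--70.

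\bibitem{Ne} G. Nenashev, \emph{A note on Fr\"oberg's conjecture for forms of equal degrees}, arXiv:1512.04324.

\end{thebibliography}
\end{document}
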